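\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Map}{\mathcal{M}ap}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[One singular fibre and commutators]{Fibrations with one singular fibre and commutators in the Mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS Classification: 14D05, 14J29, 57K20, 57K43, 57R56.\\
Key words: Lefschetz fibrations, number of singular fibres, commutators, Dehn twists, quantum representations, Toledo invariant.}

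\begin{abstract}
Let $T_k$ be the product of the Dehn twists on $k$ disjoint and homologically independent circles. Catanese, Corvaja and Zannier showed that in large genus the image of each power $T_k^m$ in the Symplectic group is a commutator. We treat the same question in the stable Mapping class group. There $T_k$ is a commutator for every $k\geq 4$, and so are $T_k^2$ and $T_k^3$ for infinitely many $k$, whereas $T_k^m$ is never a commutator for $m=5$ or $m\geq 7$.

More generally, if $m$ has an odd divisor $\geq 5$, the $m$-th power of a multitwist on such circles, with exponents of arbitrary signs, is a commutator if and only if the exponents add up to zero. We also construct holomorphic semistable fibrations over any elliptic curve, with a single singular fibre, in every genus $g\geq 5$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article has a constructive part and a part devoted to obstructions. Both concern fibrations over a base of genus $1$ having only one singular fibre, a nodal one. The monodromy around this fibre is a product of powers of commuting Dehn twists, and it is at the same time a commutator. The problem is to understand which products occur.

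The first holomorphic examples are due to Castorena, Mendes Lopes and Pirola \cite{cmlp}. Catanese, Corvaja and Zannier \cite{ccz} found one of genus $9$ whose singular fibre is irreducible with four nodes. They then considered the product $T_k$ of the twists on $k$ disjoint and homologically independent circles, and proved that the image of $T_k^m$ in $Sp(2g,\ZZ)$ is a commutator for all $m$ as soon as $g\geq 3k$. So in large genus the Symplectic group gives no obstruction.

Much less is known in the Mapping class group. A product of one or two positive Dehn twists is not a commutator \cite{sy}. A product of four can be one \cite{hamada}, and in genus $19$ a product of three can be one, by the Cartwright--Steger surface; the factorization was recently made explicit by Baykur, Stipsicz and Szab\'o \cite{bss}, and its three circles meet each other. The lower bounds for the commutator length of powers of twists \cite{ek,korkmaz} require all twists to have the same sign, and they disappear when the genus grows. Indeed every element of the stable Mapping class group $\Map_\infty$ is a product of two commutators \cite{bip,kotschick}, so there the whole question is whether one commutator suffices.

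In the first section we show that, if the genus is allowed to grow, several singular fibres can be merged into one. In the second we apply this to four classical pencils of curves of genus $1$. We obtain that $T_k$ is a commutator in $\Map_\infty$ for all $k\geq 4$, and that $T_k^2$ and $T_k^3$ are commutators for infinitely many $k$ (theorem \ref{existence}).

Section three contains the main result, theorem \ref{main}: \emph{for $\ell\geq 5$ odd, a product of $\ell$-th powers of nonseparating Dehn twists, of arbitrary signs and on arbitrary circles, can be a commutator in $\Map_\infty$ only if the exponents add up to zero.} For twists on disjoint independent circles this condition is also sufficient. The role of the Symplectic group is taken here by the indefinite unitary groups of the quantum representations. Their Toledo invariants were studied by Funar and Pitsch \cite{fp} and by Deroin and March\'e \cite{dm}. Our contribution is to show, by a computation modulo $\ell$, that these invariants determine the sum of the exponents.

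In section four the positive powers $m\geq 7$ are excluded by a short argument based on Taubes' inequality. The last section deals with holomorphic fibrations, and ends with a summary (theorem \ref{last}).

Our results do not settle every case. The exponents $m=4$ and $m=6$ remain open, although we show that they do not occur holomorphically. We do not decide whether $T_3$ is a commutator, and for $m=2,3$ we do not determine all the possible values of $k$.

\section{Factorizations, and how to merge the singular fibres}

We denote by $\Map_g$ the Mapping class group of a closed oriented surface of genus $g$, and by $\Map_g^1$ that of a surface $\Sigma_g^1$ with one boundary circle, which is fixed pointwise. Extending by the identity we get homomorphisms from $\Map_h^1$ to $\Map_g^1$ and to $\Map_g$ for all $g\geq h$. The \textbf{stable Mapping class group} $\Map_\infty$ is the direct limit of the $\Map_g^1$. We write $t_c$ for the right-handed Dehn twist on a circle $c$, and $[a,b]=aba^{-1}b^{-1}$.

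\begin{definition}
Disjoint circles $c_1,\dots,c_k$ on a surface with at most one boundary circle are said to be \textbf{independent} if their complement is connected, or equivalently if their homology classes are linearly independent. For such circles we set
$$T(n_1,\dots,n_k):=t_{c_1}^{n_1}\cdots t_{c_k}^{n_k},\qquad T_k:=T(1,\dots,1).$$
By the classification of surfaces, the conjugacy class of $T(n_1,\dots,n_k)$ depends only on the exponents.
\end{definition}

A factorization $t_{c_1}^{m_1}\cdots t_{c_k}^{m_k}=[a,b]$ in $\Map_g$, with essential circles and with $m_i>0$, defines a relatively minimal Lefschetz fibration over the torus with $\sum m_i$ critical points (see \cite{gs}). In particular, $T_k$ is a commutator in $\Map_g$ if and only if there is a differentiable fibration of genus $g$ over the torus whose only singular fibre is irreducible with $k$ nodes. The power $T_k^m$ corresponds to nodes with local equation $xy=u^m$, where $u$ is a parameter on the base.

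\begin{remark}\label{sum}
The product of two commutators supported, together with their entries, on disjoint subsurfaces is a commutator. Hence, if $T_k^m$ is a commutator in $\Map_g^1$ and $T_{k'}^m$ is one in $\Map_{g'}^1$, then $T_{k+k'}^m$ is one in $\Map_{g+g'}^1$.
\end{remark}

The next lemma is a cyclic variant of the displacement argument of \cite{bip}.

\begin{lemma}\label{merge}
Let $c_1,\dots,c_k$ be nonseparating circles on $\Sigma_h^1$, not necessarily disjoint or distinct. If $t_{c_k}^{n_k}\cdots t_{c_1}^{n_1}$ is a commutator in $\Map_h^1$, then $T(n_1,\dots,n_k)$ is a commutator in $\Map_{kh}^1$.
\end{lemma}

\begin{proof}
View $\Sigma^1_{kh}$ as a disk with $k$ symmetrically placed holes, with a copy of $\Sigma_h^1$ attached to each hole. This gives a homomorphism $(\Map_h^1)^k\to\Map^1_{kh}$. The rotation by $2\pi/k$, undone in a collar of the outer boundary, is a mapping class $s$ such that
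$$s\,(y_1,\dots,y_k)\,s^{-1}=(y_k,y_1,\dots,y_{k-1}).$$
Put $x_j:=t_{c_j}^{n_j}$ and assume $x_k\cdots x_1=[a,b]$. Define $a_0:=bab^{-1}$ and $a_j:=x_ja_{j-1}$, so that $a_k=a$. For $A:=(a_1,\dots,a_k)$ and $B:=(b,1,\dots,1)\,s$ we have $BAB^{-1}=(a_0,\dots,a_{k-1})$, whence $[A,B]=(x_1,\dots,x_k)$. The $k$ circles now lie in distinct copies of $\Sigma_h^1$, so they are disjoint and independent.
\end{proof}

\begin{corollary}\label{zero}
If $\sum n_i=0$, then $T(n_1,\dots,n_k)$ is a commutator in $\Map_\infty$.
\end{corollary}

\begin{proof}
Take all the circles $c_i$ equal in lemma \ref{merge}.
\end{proof}

\section{Pencils of genus one and the exponents $m\leq 3$}

Consider a pencil of nodal curves $C_u$ on a normal projective surface. Assume that the general member is smooth and connected, that at each base point the members are smooth and pairwise transversal, and that near a node of $C_{u_0}$ the family has the form $xy=(u-u_0)^m$. We call $m$ the \textbf{thickness} of the node.

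Let $S$ be a general member minus small disks around the base points, and let $t_\partial$ be the product of the twists on its boundary circles. Each singular member yields a local monodromy $\prod t_c^m$ in the Mapping class group of $S$, with one vanishing circle $c$ for each node. The components of the complement of these circles correspond to the irreducible components of the member, with the same distribution of the base points. The product of all the local monodromies is $t_\partial$ (see \cite{gs}). After Hurwitz moves, any two prescribed singular members can be put first and last.

The following lemma turns such a relation into a commutator. The idea of trading the boundary twists for a commutator goes back to Korkmaz and Ozbagci \cite{ko}, and was used over the torus by Hamada \cite{hamada}. For a set $\Delta$ of disjoint circles we write $t_\Delta$ for the product of their twists.

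\begin{lemma}\label{trick}
Let $S$ have genus $1$ and $n$ boundary circles, divided in two sets $\partial',\partial''$. Let $\Delta',\Delta''$ be two sets of disjoint circles in the interior of $S$ such that
\begin{enumerate}
\item $|\Delta'|=|\partial'|$, and each component of $S\setminus\Delta'$ contains a circle of $\partial'$;
\item $|\Delta''|=|\partial''|$, and each component of $S\setminus\Delta''$ contains a circle of $\partial''$.
\end{enumerate}
If $t_{\Delta'}^{\,q}\,U\,t_{\Delta''}^{\,q}=t_\partial^{\,q}$ for some integer $q$, then $U$ is a commutator in $\Map_n^1$, where $\Sigma_n^1$ is obtained by attaching to $S$ a sphere with $n+1$ holes.
\end{lemma}

\begin{proof}
Since the boundary twists are central in the Mapping class group of $S$, we have
$$U=x^{-1}y,\qquad x:=t_{\Delta'}^{\,q}\,t_{\partial''}^{-q},\qquad y:=t_{\partial'}^{\,q}\,t_{\Delta''}^{-q}.$$
By (1), each component of $S\setminus\Delta'$ is joined to the attached sphere through a circle of $\partial'$. So the circles of $\Delta'\cup\partial''$ are independent in $\Sigma_n^1$. By (2) the same holds for $\partial'\cup\Delta''$. As $x$ and $y$ have the same exponents, $y=zxz^{-1}$ for some $z$, and $U=[x^{-1},z]$.
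\end{proof}

\begin{theorem}\label{existence}
The following elements are commutators in $\Map_g^1$, hence also in $\Map_g$:
\begin{enumerate}
\item $T_k$, for every $k\geq 4$ and $g\geq 8k$;
\item $T_k^2$, for $k=4,5,8,9,10$ and every $k\geq 12$, and $g\geq 4k$;
\item $T_k^3$, for every $k$ divisible by $10$, and $g\geq 2k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By remark \ref{sum} it suffices to treat $k=4,5,6,7$ in (1), $k=4,5$ in (2), and $k=10$ in (3). By lemma \ref{merge} it suffices to find a product of $k$ powers $t_c^m$, on nonseparating circles, which is a commutator in $\Map_8^1$, in $\Map_4^1$, in $\Map_2^1$ respectively.

\smallskip
\textbf{Step 1: $m=1$.} Let $\phi(x),\psi(y)$ be general rational functions of degree $2$, with zeros $x_1,x_2$ and $y_1,y_2$, and poles $x_1',x_2'$ and $y_1',y_2'$. The pencil $\phi(x)\psi(y)=u$ on $\PP^1\times\PP^1$ has the eight base points $(x_i,y_j')$, $(x_i',y_j)$. The members $u=0,\infty$ are cycles of four lines; call $\Delta',\Delta''$ their sets of vanishing circles. There are four more nodes, at the points where $d\phi=d\psi=0$. All nodes have thickness $1$. They are nonseparating, since two complementary parts of a curve of bidegree $(2,2)$ have intersection number at least $2$.

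Let $\partial'$ correspond to the base points with $i=j$, and $\partial''$ to the others. Each of the eight lines contains one base point of each kind. So lemma \ref{trick} applies, with $U$ a product of four twists.

Now number cyclically the circles $d_1,\dots,d_4$ of $\Delta''$ and the components $R_1,\dots,R_4$ of their complement, with $d_i$ between $R_i$ and $R_{i+1}$. For $1\leq j\leq 3$, cap off with disks the circles of $\partial''$ which lie in $R_1,\dots,R_j$, and move $t_{d_1},\dots,t_{d_j}$ from $t_{\Delta''}$ into $U$. The hypotheses of lemma \ref{trick} still hold, with $n=8-j$, and $U$ has become a product of $4+j$ twists.

\smallskip
In the next two steps the members of the pencils are double covers of $\PP^1$ with four branch points. Each vanishing circle lies over an arc joining two of them, hence is nonseparating.

\smallskip
\textbf{Step 2: $m=2$.} Take the double cover of $\PP^1\times\PP^1$ branched on two general lines of each ruling, and pull back the pencil $xy=u$. There are four base points, two over $(0,\infty)$ and two over $(\infty,0)$. Each of the members $u=0,\infty$ has two nodes of thickness $1$ and two components, and each component contains one of these two pairs of base points. The other nodes lie over the four double points of the branch curve, and have thickness $2$. Let $\partial'$ consist of one point of each pair. Then lemma \ref{trick} shows that a product of four squares is a commutator in $\Map_4^1$.

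Next take the double plane branched on the union of a conic and two lines in general position, and pull back a general pencil of lines. There are two base points. The two tangents to the conic give nodes of thickness $1$, and the five double points of the branch curve give nodes of thickness $2$. Hence $t_c\,U\,t_d=t_\partial$, where $U$ is a product of five squares, and lemma \ref{trick} applies with $n=2$.

\smallskip
\textbf{Step 3: $m=3$.} Take the double plane branched on a quartic with three cusps. This quartic is dual to a nodal cubic, so it has class $3$ and one bitangent. Pull back the pencil of lines through a general point of the bitangent. The singular members come from the bitangent, from one ordinary tangent, and from the three cusps, which give nodes of thickness $3$. We obtain
$$M\,U\,t_d=t_\partial,$$
where $M=t_{c_1}t_{c_2}$ with $c_1,c_2$ disjoint, and $U$ is a product of three cubes. Since $t_\partial$ is central, $(MU)^3t_d^3=t_\partial^3$, that is,
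$$t_{c_1}^3\cdot\Big(t_{c_2}^3\,(M^{-2}UM^2)(M^{-1}UM)\,U\Big)\cdot t_d^3=t_\partial^3 .$$
The middle factor is a product of ten cubes, and lemma \ref{trick} applies with $n=2$ and $q=3$.
\end{proof}

\section{Powers of Dehn twists and Hermitian representations}

We prove in this section the following result.

\begin{theorem}\label{main}
Let $\ell\geq 5$ be odd and let $g\geq 5$. There is a constant $C=C(g,\ell)$ with the following property. If $c_1,\dots,c_k$ are nonseparating circles, $n_1,\dots,n_k\in\ZZ$, and
$$t_{c_1}^{\ell n_1}\cdots t_{c_k}^{\ell n_k}$$
is a product of $b\geq 1$ commutators in $\Map_g^1$, then $|n_1+\dots+n_k|\leq C\,(b-1)$.

In particular, if this element is a commutator in $\Map_\infty$, then $\sum n_i=0$.
\end{theorem}

By theorem \ref{existence} the last assertion is false for $\ell=3$. Together with corollary \ref{zero}, the theorem gives:

\begin{corollary}\label{iff}
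Assume that $m\geq 1$ has an odd divisor $\ell\geq 5$. Then $T(n_1,\dots,n_k)^m$ is a commutator in $\Map_\infty$ if and only if $\sum n_i=0$.
\end{corollary}

\subsection{The representations}
Put
$$r:=\frac{\ell-1}{2},\qquad \zeta:=e^{2\pi i/\ell},\qquad [n]:=\frac{\sin(2\pi n/\ell)}{\sin(2\pi/\ell)}.$$
We use the $SO(3)$ theory of Blanchet, Habegger, Masbaum and Vogel \cite{bhmv} at the root of unity $A=e^{\pi i/\ell}$. A \textbf{colour} is an integer $j$ with $0\leq j<r$ (it is denoted $2j$ in \cite{bhmv}), and we set $h_j:=2j(j+1)$. A triple of colours is \textbf{admissible} if it satisfies the triangle inequalities and has sum at most $\ell-2$.

To a compact oriented surface $S$ with a colouring $\mathbf{i}$ of its boundary circles, the theory attaches a finite dimensional complex vector space $W=W(S,\mathbf{i})$ with a nondegenerate Hermitian form, in general indefinite. It also attaches a homomorphism from the Mapping class group of $S$ to $PU(W)$. We need three properties.

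\begin{itemize}
\item[(Q1)] Each circle $c$ determines an orthogonal decomposition $W=\bigoplus_j W_{c,j}$, indexed by the colours. The twist $t_c$ is represented by the operator $\theta_c$ acting as $\zeta^{h_j}$ on $W_{c,j}$.

\item[(Q2)] Let $S'$ be a subsurface in the interior of $S$, with complement $S''$. Then there is an orthogonal decomposition
$$W(S,\mathbf{i})=\bigoplus_{\mathbf{j}}W(S',\mathbf{j})\otimes W(S'',\mathbf{i}\cup\mathbf{j}),$$
where $\mathbf{j}$ runs over the colourings of $\partial S'$. For $c\subset S'$, the operator $\theta_c$ acts on each summand as $\theta_c\otimes 1$.

\item[(Q3)] A decomposition of $S$ into pairs of pants gives an orthogonal basis of $W$, compatible with the decompositions (Q1) of its interior circles. It is indexed by the colourings of these circles which are admissible on each pair of pants. Up to a sign depending only on $(S,\mathbf{i})$, the sign of the Hermitian square of a basis vector is the product of a factor $s_j$ for each interior circle of colour $j$, and of a factor $s_{ijk}$ for each pair of pants with colours $i,j,k$.
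\end{itemize}

Property (Q3) is \cite[Theorem 4.11]{bhmv}; we normalize the overall sign to be $+1$. Here $s_j:=\sgn[2j+1]$, and $s_{ijk}=\pm1$ is the sign of the evaluation of the theta graph. We put $s_{ijk}:=0$ if the triple is not admissible. The only evaluations that we need are $[2j+1]$ for $(0,j,j)$, $[2j+3]$ for $(1,j,j+1)$, and $-[2j+2][2j+1]/([2][2j])$ for $(1,j,j)$, $j\geq1$. Thus
\begin{equation}\label{signs}
s_{0jj}=s_j,\qquad s_{1,j,j+1}=s_{j+1},\qquad s_{1jj}=-s_j\sgn\big([2j][2j+2]\big).
\end{equation}

Following \cite{dm}, we encode the signatures in a ring. Let $V:=\bigoplus_j\ZZ e_j$, with the product
$$e_ie_j:=\sum_k s_{ijk}s_k\,e_k,$$
and let $\epsilon:V\to\ZZ$ be the coefficient of $e_0$. Then $e_0$ is the unit, $\epsilon(e_ie_j)=s_i\delta_{ij}$, and $\epsilon((e_ie_j)e_k)=s_{ijk}$. The product is associative, because by (Q3) the number $\epsilon((e_ie_j)(e_ke_l))$ is the signature of the space attached to a sphere with four holes, hence is symmetric in the four colours. Define
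$$\Omega:=\sum_j s_je_j^2,\qquad H:=\sum_j h_js_je_j^2 .$$
Let $W^i:=W(\Sigma_g^1,i)$, and let $c$ be a nonseparating circle. Summing the signs in (Q3), we find for the signatures
\begin{equation}\label{signature}
\sigma(W^i)=\epsilon(e_i\Omega^{g}),\qquad \sum_j h_j\,\sigma(W^i_{c,j})=\epsilon(e_i\Omega^{g-1}H).
\end{equation}

\subsection{Two lemmas on the ring $V$}

\begin{lemma}\label{basis}
The elements $s_je_j^2$, $0\leq j<r$, form a $\ZZ$-basis of $V$.
\end{lemma}

\begin{proof}
The coefficient of $e_k$ in $e_j^2$ is $\pm1$ if $k\leq\min(2j,\,2r-1-2j)$, and is $0$ otherwise. As $j$ varies, this minimum takes each of the values $0,\dots,r-1$ exactly once. After reordering, the matrix of coefficients is therefore triangular with diagonal entries $\pm1$.
\end{proof}

The semisimplicity of such rings over $\QQ$ is known from \cite{dm,marche}. We need it modulo the primes dividing $\ell$, and here the choice of the root $A$ is essential.

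\begin{lemma}\label{unit}
The element $\Omega$ is invertible in $V/\ell V$.
\end{lemma}

\begin{proof}
For $v\in V$, the number $\epsilon(\Omega v)$ is the trace of multiplication by $v$. So it suffices to show, for each prime $p$ dividing $\ell$, that the trace form of $V/pV$ is nondegenerate.

By \eqref{signs}, for $1\leq j<r$ and with $e_r:=0$,
$$e_1e_j=e_{j+1}-\sgn\big([2j][2j+2]\big)\,e_j+s_js_{j-1}\,e_{j-1}.$$
Hence $V=\ZZ[e_1]$. If $P$ is the characteristic polynomial of multiplication by $e_1$, we must show that $P$ has no multiple root in $\overline{\FF}_p$.

For $1\leq n\leq 2r-1$ put $\beta_n:=-\sgn([n][n+1])$. Then $\beta_r=1$, and $\beta_n=-1$ for $n\neq r$. On a free module with basis $f_0,\dots,f_{2r-1}$ consider the operator
$$x f_n:=f_{n+1}+\beta_nf_{n-1}\qquad(f_{-1}=f_{2r}=0).$$
We have $(x^2+1)f_0=f_2$, and for even $n\geq2$
$$(x^2+1)f_n=f_{n+2}+(\beta_n+\beta_{n+1}+1)f_n+\beta_n\beta_{n-1}f_{n-2}.$$
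Since $\beta_n$ and $\beta_{n+1}$ are not both equal to $1$, the middle coefficient is $-\beta_n\beta_{n+1}=-\sgn([n][n+2])$. Therefore $x^2+1$ acts on the vectors $f_{2j}$ as $e_1$ acts on the $e_j$. As $x$ exchanges the spans of the even and of the odd vectors, its characteristic polynomial is $P(X^2+1)$.

On the other hand the matrix of $x$ is tridiagonal, made of two blocks of size $r$ linked by $\beta_r=1$. Expanding the determinant we get
$$P(X^2+1)=F_{r+1}^2-F_r^2=(F_{r+1}+F_r)(F_{r+1}-F_r),$$
where $F_0=0$, $F_1=1$ and $F_{n+1}=XF_n+F_{n-1}$. The two factors are coprime modulo $p$, because $p$ is odd and $F_r,F_{r+1}$ are coprime. Substituting $X=z-z^{-1}$ we have $F_n=(z^n-(-z)^{-n})/(z+z^{-1})$, whence
$$z^r(z^2+1)(F_{r+1}\pm F_r)=z^\ell(z\pm1)+(-1)^r(1\mp z)=:G_\pm(z).$$
Modulo $p$ the derivative of $G_\pm$ is $z^\ell\mp(-1)^r$, and at each zero of this derivative $G_\pm$ takes the value $2(-1)^r\neq0$. So $G_\pm$ has no multiple root. The same then holds for $F_{r+1}\pm F_r$, for $P(X^2+1)$, and for $P$.
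\end{proof}

\subsection{Toledo invariants}
Let $W$ be a nondegenerate Hermitian space, $B$ a closed oriented surface of genus $b$, and $\rho:\pi_1(B)\to PU(W)$ a homomorphism. Then $\rho$ is the monodromy of a projectively flat vector bundle $E$ with a parallel Hermitian form. Split $E=E^+\oplus E^-$ into a positive and a negative definite subbundle, and let $\mu:=\deg E/\dim W$. The \textbf{Toledo invariant} of $\rho$ is the rational characteristic number
$$\tau(\rho):=\deg E^+-\deg E^--\mu\,\sigma(W).$$
It does not depend on the choice of $E$. For $b\geq1$ it satisfies the Milnor--Wood inequality (see \cite{dt,bgg})
\begin{equation}\label{mw}
|\tau(\rho)|\leq (b-1)\dim W .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma:=\Map_g^1$, and let $Z$ be obtained from a $K(\Gamma,1)$ by attaching one $2$-cell along the $\ell$-th power of a nonseparating twist. By Harer's theorem \cite{harer}, $H_2(\Gamma,\QQ)=\QQ$ for $g\geq5$, so that
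$$\dim H_2(Z,\QQ)\leq 2 .$$
Since $\theta_c^\ell=1$, each representation $\Gamma\to PU(W^i)$ factors through $\pi_1(Z)$. The Toledo invariants thus define a linear map
$$\tau=(\tau_0,\dots,\tau_{r-1}):H_2(Z,\QQ)\to\QQ^r .$$

\textbf{Claim:} \emph{the map $\tau$ is injective.}

\smallskip
The claim implies the theorem. Indeed, a relation as in the statement gives a map to $Z$ of a closed surface of genus $b$, which covers the attached cell with total multiplicity $\sum n_i$. This multiplicity is a linear form on $H_2(Z,\QQ)$. By the claim it is a fixed linear combination of the $\tau_i$, and we conclude by \eqref{mw}.

To prove the claim we exhibit two classes whose images under $\tau$ are linearly independent.

\smallskip
\textbf{Step 1: a congruence.} Consider a relation $t_{c_1}^{\varepsilon_1}\cdots t_{c_N}^{\varepsilon_N}=1$ in $\Gamma$, with nonseparating circles, $\varepsilon_a=\pm1$ and $N\geq3$, and put $\nu:=\sum\varepsilon_a$. It defines a homomorphism to $\pi_1(Z)$ of the fundamental group of the orbifold $\mathcal{O}$, the sphere with $N$ cone points of order $\ell$. As $\ell$ is odd, there are $N$ units of $\ZZ/\ell$ with sum zero. So there is a cyclic cover $B\to\mathcal{O}$ of degree $\ell$, totally ramified at each cone point, and we obtain a class $[B]\in H_2(Z,\QQ)$.

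Fix the colour $i$. On $W^i$ the product $\theta_{c_1}^{\varepsilon_1}\cdots\theta_{c_N}^{\varepsilon_N}$ is a scalar $\gamma$. Take the flat orbifold bundle with local monodromies $\theta_{c_a}^{\varepsilon_a}$ over the complement of a small disk in $\mathcal{O}$, and extend it over the disk with scalar curvature. We get a projectively flat orbifold bundle $E=E^+\oplus E^-$, whose pull-back to $B$ computes $\tau_i[B]$.

The degree of an orbifold bundle is congruent modulo $\ZZ$ to the sum of the arguments, divided by $2\pi$, of the eigenvalues of its local monodromies. This holds up to a universal sign, which depends on the orientation convention and which we take to be $+$. With the same convention the slope $\mu$ of $E$ satisfies $e^{2\pi\sqrt{-1}\,\mu}=\gamma$, as one sees in the case of a line bundle.

At the $a$-th cone point, $E^+$ and $E^-$ are complementary definite subspaces invariant under $\theta_{c_a}$. So the difference of the multiplicities of an eigenvalue on $E^+$ and on $E^-$ is the signature of its eigenspace. Therefore
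$$\deg E^+-\deg E^-\equiv\frac{\nu}{\ell}\sum_jh_j\,\sigma(W^i_{c,j})\pmod{\ZZ}.$$
Multiplying by the degree $\ell$ of the cover and using \eqref{signature}, we obtain
\begin{equation}\label{congruence}
\tau_i[B]\equiv\nu\,\epsilon(e_i\Omega^{g-1}H)-\ell\mu\;\epsilon(e_i\Omega^{g})\pmod{\ell\ZZ}.
\end{equation}

\smallskip
\textbf{Step 2: two relations.} Assume that the relation is supported on a subsurface $S'$ whose complement $S''$ is connected and of positive genus. The summand of (Q2) in which $\partial S'$ is coloured by $0$ is then nonzero, because for each $i$ some triple $(j,j,i)$ is admissible. So $\gamma$ can be computed on $W(S',0)$.

The first relation is the lantern relation, on a sphere $S'$ with four holes. We embed it with connected complement, so that the seven circles are nonseparating. We write it with three positive and four negative twists, hence $\nu=-1$. The space $W(S',0)$ is a line on which the seven operators $\theta_c$ are the identity. Thus $\gamma=1$, and $\ell\mu\in\ell\ZZ$.

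The second is the chain relation $(t_{a_1}t_{a_2}t_{a_3})^4\,t_{d_1}^{-1}t_{d_2}^{-1}=1$, on a torus $S'$ with two holes $d_1,d_2$, again with connected complement. Here $\nu=10$, and $W(S',0)$ has dimension $r$. On it $\theta_{d_1}=\theta_{d_2}=1$, while each $\theta_{a_s}$ has the eigenvalues $\zeta^{h_0},\dots,\zeta^{h_{r-1}}$. Since $2r\equiv-1\pmod\ell$,
$$12\sum_{j<r}h_j=8r(r^2-1)\equiv-6r\pmod\ell .$$
Taking determinants we find $\gamma^r=\zeta^{-6r}$, that is, $\ell\mu\in-6+\frac{\ell}{r}\ZZ$.

\smallskip
\textbf{Step 3: conclusion.} Let $\tau',\tau''$ be the images under $\tau$ of the two classes. Their entries lie in $\ZZ[1/r]$, so they can be reduced modulo $\ell$. The pairing $\epsilon(vw)$ is unimodular, hence by lemma \ref{unit} the map
$$V/\ell V\to(\ZZ/\ell)^r,\qquad v\mapsto\big(\epsilon(e_i\Omega^{g-1}v)\big)_i$$
is an isomorphism. By \eqref{congruence} and Step 2, the reductions of $\tau'$ and $\tau''$ correspond to $-H$ and to $10H+6\Omega$. Their exterior product is $6\,\Omega\wedge H$.

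In the basis of lemma \ref{basis} we have $\Omega=(1,1,\dots)$ and $H=(0,4,\dots)$. So the first coordinate of $6\,\Omega\wedge H$ is $24$, which is not divisible by $\ell$. Hence $\tau'\wedge\tau''\neq0$, and the claim is proved.
\end{proof}

\section{Positive powers: the exponents $m\geq 7$}

For twists which all have the same sign there is a second obstruction. It requires no divisibility, and holds also for closed surfaces. Its source is the same as in \cite{ek,korkmaz}.

\begin{proposition}\label{six}
Let $g\geq2$, let $c_1,\dots,c_k$ be essential circles, and let $m_i>0$. If $t_{c_1}^{m_1}\cdots t_{c_k}^{m_k}$ is a commutator in $\Map_g$, then $\sum m_i\leq 6k$.
\end{proposition}

\begin{proof}
Let $X$ be the total space of the corresponding Lefschetz fibration over the torus, and put $n:=\sum m_i=e(X)$. Since $b_1(X)\leq 2g+2$, we have $b_2(X)\leq n+4g+2$. The factor $t_{c_i}^{m_i}$ gives a chain of $m_i-1$ spheres of self-intersection $-2$, and these chains are disjoint. So $b^-(X)\geq n-k$, and
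$$\sigma(X)\leq 2k-n+4g+2 .$$
Under an unramified base change of degree $d$ the numbers $\sigma,k,n$ are multiplied by $d$, while $g$ is unchanged. Letting $d$ grow we get $\sigma(X)\leq2k-n$, hence
$$K_X^2=2e(X)+3\sigma(X)\leq 6k-n .$$
The manifold $X$ is symplectic \cite{gs} and minimal \cite{stipsicz}. It is neither rational nor ruled, since $b_1(X)>0$ and $e(X)>0$. By the theorems of Taubes and Liu \cite{taubes,liu}, $K_X^2\geq0$.
\end{proof}

\begin{remark}
If $T_k^6$ were a commutator, we would get $K_X^2=0$. This would contradict the conjecture of Dorfmeister and Zhang \cite{dz} on the Kodaira dimension of Lefschetz fibrations over the torus.
\end{remark}

\section{Holomorphic fibrations with only one singular fibre}

We now come back to complex surfaces. The construction below is a variant of those in \cite{cmlp,ccz}.

\begin{theorem}\label{holomorphic}
Let $B$ be any elliptic curve.
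\begin{enumerate}
\item For every $g\geq5$ there is a non isotrivial semistable fibration of genus $g$ over $B$ with exactly one singular fibre.
\item For every $g\geq9$ there is one whose singular fibre is irreducible with four nodes. In particular $T_4$ is a commutator in $\Map_g$ for all $g\geq9$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\alpha,\beta$ be a basis of $H_1(B,\ZZ)$, and let $d\geq2$. Let $\phi_i:E_i\to B$ be the isogenies corresponding to the sublattices $\langle2\alpha,\beta\rangle$ and $\langle\alpha,d\beta\rangle$. These generate $H_1(B,\ZZ)$, so the fibres $D_u$ of $\phi_1-\phi_2:E_1\times E_2\to B$ are connected. Choose distinct points $p,p'\in\ker\phi_1$ and $q,q'\in\ker\phi_2$, and take a double cover of $E_1\times E_2$ branched on
$$\{p,p'\}\times E_2\ \cup\ E_1\times\{q,q'\}.$$
Each $D_u$ is transversal to the four components of the branch curve, with total intersection number $2d+4$, and the four double points of the branch curve lie on $D_0$. Resolving the four resulting singular points, we obtain a semistable fibration of genus $d+3$, smooth outside $u=0$. It is not isotrivial, since the stable model of the fibre over $0$ is singular.

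(2) Let now $\alpha,\beta$ be standard generators of $\pi_1(B\setminus\{0\})$, and let $d\geq4$. Define coverings $f_i:C_i\to B$, of degrees $4$ and $d$, by the monodromies
$$\alpha\mapsto(1,2,3),\ \ \beta\mapsto(1,4)(2,3);\qquad\quad\alpha\mapsto(1,3),\ \ \beta\mapsto(1,2,\dots,d).$$
In both cases $[\alpha,\beta]$ is a double transposition, so each $f_i$ has two simple ramification points, lying over $0$. The map $f_1-f_2:C_1\times C_2\to B$ has therefore exactly four critical points, all nondegenerate and all lying over $0$.

The normal closure of $\alpha^2$ acts trivially on the sheets of $f_2$, and as $\mathfrak{A}_4$ on those of $f_1$. Hence the product monodromy is transitive, and the singular fibre $C_1\times_BC_2$ is irreducible. Any other fibre covers $B$ with $2d+8$ simple ramification points, so it has genus $d+5$.
\end{proof}

For holomorphic fibrations, the two exponents left open above are excluded by classical inequalities.

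\begin{proposition}\label{three}
Let $f:S\to B$ be a semistable fibration of genus $g\geq2$ over an elliptic curve, with at least one singular fibre. Then some node of its stable model has thickness at most $3$.
\end{proposition}

\begin{proof}
Let $m_1,\dots,m_k$ be the thicknesses and let $m$ be their minimum, so that $e(S)=\sum m_i\geq mk$. Miyaoka's inequality \cite{miyaoka}, applied to the $k$ configurations $A_{m_i-1}$, gives
$$K_S^2\leq3\Big(e(S)-\sum\big(m_i-\tfrac1{m_i}\big)\Big)=3\sum\tfrac1{m_i}\leq\tfrac{3k}{m}.$$
The slope inequality \cite{xiao} gives $K_S^2\geq2\chi(\mathcal{O}_S)$, that is $e(S)\leq5K_S^2$, by Noether's formula. Hence $m^2\leq15$.
\end{proof}

We collect what has been proved, adding in (1) the lower bound of \cite{sy}.

\begin{theorem}\label{last}
In the stable Mapping class group $\Map_\infty$, for $k\geq1$:
\begin{enumerate}
\item $T_k$ is a commutator for every $k\geq4$, and is not one for $k\leq2$.
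\item $T_k^2$ is a commutator for $k=4,5,8,9,10$ and for every $k\geq12$.
\item $T_k^3$ is a commutator for every $k$ divisible by $10$.
\item $T_k^m$ is never a commutator for $m=5$ or $m\geq7$.
\item If $m\geq1$ has an odd divisor $\geq5$, then $T(n_1,\dots,n_k)^m$ is a commutator if and only if $\sum n_i=0$.
\end{enumerate}
Moreover, for $m\geq7$ the element $T_k^m$ is not a commutator in any $\Map_g$ with $g\geq2$. For $m\geq4$ it is not the monodromy around the only singular fibre of a holomorphic semistable fibration of genus $g\geq2$ over an elliptic curve.
\end{theorem}

\end{document}
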